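\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\Res}{\operatorname{Res}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sF}{\mathscr{F}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\title[Log canonical links]{The Zariski-Lipman conjecture characterizes log canonical links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a normal surface singularity is log canonical if and only if no finite cover of its link is the link of a singular point with free tangent sheaf.
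\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

According to the Zariski-Lipman conjecture, a complex variety whose tangent sheaf is locally free should be smooth. Such a variety is normal \cite{lipman}, and it is smooth as soon as it is smooth in codimension two \cite{ss,flenner}. Normal surface singularities are therefore the central case. The conjecture was proved for klt spaces in \cite{gkkp}, for log canonical spaces by Druel \cite{druel} and Graf--Kov\'acs \cite{gk}, and for surface singularities of small geometric genus in \cite{graf,bg}.

In general it is false. The recent preprint \cite{openai} constructs a singular point with free tangent sheaf by contracting one smooth curve of genus $21$. Restrictions on the foliations carried by such examples are given in \cite{correa}. It remains to locate the boundary between the two behaviours.

Log canonicity of a surface singularity depends only on its link, and it passes to finite covers of the link. Our main result is a converse to the theorem of Druel and Graf--Kov\'acs: the conjecture holds in no larger class with these two properties.

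\begin{thm}\label{thm:main}
Let $(X,o)$ be a normal surface singularity with link $M$. The following are equivalent.
\begin{enumerate}
\item $(X,o)$ is log canonical.
\item Every normal surface germ with free tangent sheaf whose link is a finite cover of $M$ is smooth.
\end{enumerate}
\end{thm}

So every link that is not log canonical, however many Seifert pieces it has and however they are glued, is finitely covered by the link of a counterexample. These germs are algebraic by \cite[Theorem 3.8]{artin}. The cover cannot be omitted, since by \cite{graf} the conjecture holds for every germ with the link of a rational singularity. We obtain no bound on its degree, and we do not decide which individual links carry a counterexample.

The example of \cite{openai} has a circle bundle as its link, so it accounts only for the case where $M$ is Seifert fibred. Our proof does not use that example, but we owe its general plan to \cite{openai}: start from two vertical vector fields with common zeros on a negative line bundle, change the gluing order by order, cancel two residues at order two, and conclude with the theorem on formal functions. There the residue conditions are met by one carefully chosen curve. Here we twist the vector fields by torsion line bundles, which allows us to work with general curves. We adjust the residues by letting two common zeros approach each other, and we use further common zeros to make the components of the exceptional divisor independent of one another.

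Section \ref{sec:prelim} contains a density statement for torsion line bundles. In Section \ref{sec:covers} we bring the resolution graph into a convenient form by finite covers. Section \ref{sec:residue} establishes a residue formula and describes two local models. The curves are chosen in Section \ref{sec:curves}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\medskip

\noindent{\bf Notation and conventions.}
We work with complex analytic spaces. Links carry their natural orientation, and covers of links are connected, unramified and orientation preserving. Tensor products of line bundles are written by juxtaposition. For pairs $A=(A_1,A_2)$ and $B=(B_1,B_2)$ we set $A\wedge B=A_1B_2-A_2B_1$. The residue of a $1$-form defined on an annulus is its contour integral divided by $2\pi\sqrt{-1}$.

\section{Preliminaries}\label{sec:prelim}

Fix $g\ge2$. Let $\sS$ be the complex manifold parametrizing a curve $C$ in the Teichm\"uller space of genus $g$ together with finitely many labelled points, not necessarily distinct, of its universal cover $\widetilde C$. It is contractible. We use the same letters for these points and for their images in $C$.

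Let $\vartheta_1,\vartheta_2$ be integral combinations, of degree zero, of $K_C$ and the labelled points. Write $\operatorname{Pic}^0(C)=\bC^g/(\bZ^g+\Pi\bZ^g)$, lift $\vartheta_i$ to a holomorphic map $\zeta_i\colon\sS\to\bC^g$, and write $\zeta_i=x_i+\Pi y_i$ with $x_i,y_i\colon\sS\to\bR^g$. We call $s_0\in\sS$ a \emph{transverse torsion point} if $x_i(s_0),y_i(s_0)\in\bQ^g$ and the holomorphic map
$$s\mapsto\big(\zeta_i(s)-x_i(s_0)-\Pi(s)y_i(s_0)\big)_{i=1,2}\in\bC^{2g}$$
is a submersion at $s_0$. The map $(x_i,y_i)_{i=1,2}$ is known as the Betti map, and its rank is studied in general in \cite{acz}. The case we need has a short proof.

\begin{lemma}\label{lemma:torsion}
Suppose that, for $i=1,2$, some labelled point $q_i$ occurs in $\vartheta_i$ but not in $\vartheta_{3-i}$. Then transverse torsion points are dense in $\sS$.
\end{lemma}

\begin{proof}
For $y=(y_1,y_2)\in\bC^{2g}$, consider $D(s,y)=(d\zeta_i-d\Pi\cdot y_i)_{i=1,2}\colon T_s\sS\to\bC^{2g}$. We have $D(s,y(s))=(dx_i+\Pi\,dy_i)_{i=1,2}$. If this map is onto, then the Betti map is a submersion near $s$, and $s$ is a limit of transverse torsion points. Suppose then that $D(s,y(s))$ is nowhere onto on some non-empty open set.

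Fix $C$ and all points except $q=(q_1,q_2)$. The maximal minors of $D$ are holomorphic in $q$ and polynomial in $y$. They vanish at
$$y_i=(2\sqrt{-1}\operatorname{Im}\Pi)^{-1}\big(\zeta_i(q_i)-\overline{\zeta_i(q_i')}\big)$$
when $q'=q$. Being holomorphic in $(q,\overline{q'})$, they vanish there for all $q'\in\widetilde C^2$. Applying deck transformations to $q'$, we see that they vanish for $y$ in a translate of a full lattice of $\bC^{2g}$, hence for all $y$.

Identify $\bC^g$ and its dual with $H^0(C,\omega_C)$ by means of the normalized basis. Choose $y_1,y_2$ corresponding to forms $\psi_1,\psi_2$ without common zero and with $\psi_2(q_1)\ne0$. The codifferential of the period map is multiplication of forms. Thus a pair $(\chi_1,\chi_2)$ annihilates both the image of $(d\Pi\cdot y_i)_i$ and the vector $(\partial\zeta_i/\partial q_1)_i$ if and only if $\chi_1\psi_1+\chi_2\psi_2=0$ and $\chi_1(q_1)=0$. The first equation makes $(\chi_1,\chi_2)$ a constant multiple of $(\psi_2,-\psi_1)$, and the second makes it zero. Hence $D(s,\lambda y)$ is onto for $\lambda\gg0$, a contradiction.
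\end{proof}

\section{Finite covers of singularities that are not log canonical}\label{sec:covers}

By a \emph{graph} we mean the weighted dual graph of a connected, negative definite, simple normal crossing curve $E=\sum C_v$ on a smooth surface. It determines the link. Let $g_v$ be the genus of $C_v$, and set $\delta_v=C_v\cdot(E-C_v)$ and $\ell_v=-E\cdot C_v$.

\begin{defn}\label{def:type}
Let $k,d$ be positive integers. A graph has \emph{type $(k,d)$} if, for every $v$,
$$2g_v-2+\delta_v=(2d+2)k\ell_v\qquad\text{and}\qquad k\ell_v\ge\delta_v/2+1.$$
\end{defn}

The covers used below are of a standard kind; compare \cite{hempel}.

\begin{prop}\label{prop:cover}
If $(X,o)$ is not log canonical, then some finite cover of its link is the link of a graph of type $(k,d)$ with $d\ge200k^2$.
\end{prop}

\begin{proof}
Let $(Y,E)\to X$ be the relative log canonical model of a log resolution, taken with its reduced exceptional divisor. The pair $(Y,E)$ is log canonical, $K_Y+E$ is relatively ample, and $E\ne0$ because $X$ is not log canonical. Along $E$, the pair is locally the quotient of a normal crossing pair by a finite group acting freely off the origin \cite[Theorem 4.15]{km}. We view $Y$ as an orbifold, with additional isotropy of order $m$ along $E$. As $m\to\infty$, the orbifold canonical degree of the normalization of $C_v$ tends to $(K_Y+E)\cdot C_v>0$. So all these orbifold curves are hyperbolic for $m\gg0$.

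By van Kampen's theorem, the orbifold fundamental group of a neighbourhood of $E$ is that of a finite graph of groups with finite edge groups. The vertex groups are the local groups at the double points, and extensions of cocompact Fuchsian groups by finite cyclic groups. These extensions contain surface groups of finite index, so they are residually finite. The whole group is therefore residually finite, and the local groups embed in it. Choose a normal subgroup of finite index meeting all local groups trivially, and pass to the corresponding cover. Now $Y$ is smooth, and $E$ has normal crossings and components of geometric genus at least $2$. After an \'etale cover making the dual graph bipartite, the components are smooth. The divisor $K_Y+E$ is the pull-back of the previous one, so it is still ample. Hence $K_Y+E\equiv-\sum a_vC_v$ with $a_v\in\bQ_{>0}$.

Given positive integers $m_v$, there is a further cover of the same kind with ramification index $m_v$ along $C_v$. Indeed, let $m$ be a common multiple of the $m_v$. Take a cyclic \'etale cover of degree $m$ that is connected over each $C_v$. All intersection numbers become divisible by $m$. The Picard group of the germ $(Y,E)$ is an extension of $H^2(E,\bZ)$ by a divisible group, so $\sO_Y(C_v)$ now has an $m_v$-th root. The fibre product of the resulting cyclic covers is as required. It replaces $a_v$ with $m_va_v$.

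We may thus assume that all $a_v$ equal one integer $a_0$. Then $2g_v-2+\delta_v=a_0\ell_v$ and $\ell_v>0$. Choose a multiple $k$ of $a_0$ with $k\ge\delta_v/(2\ell_v)+1$ for all $v$, and choose $d\ge200k^2$. Apply the construction once more, with every $m_v$ equal to $m=(2d+2)k/a_0$. On a component of degree $r$ over $C_v$, both $\delta_v$ and $\ell_v$ are multiplied by $r/m$. Their ratio is unchanged, and the new graph has type $(k,d)$.
\end{proof}

\section{A residue formula, and two local models}\label{sec:residue}

From now on $k$ and $d$ are fixed, and
$$a=2d+2,\qquad n=2d+1,\qquad \mu=(d+2)/n.$$

\begin{say}[Frames]\label{say:frames}
Consider the following data.
\begin{itemize}
\item A smooth projective curve $C$, a reduced divisor $P$ and a line bundle $L$. We set $H=L^k$ and $h=\deg H$.
\item Torsion line bundles $\tau_1,\tau_2$ and an isomorphism $H^a\tau_1\tau_2\simeq\omega_C(P)$. We set $M_i=H^d\tau_i$.
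\item Holomorphic sections $f_i$ of $M_i$ and meromorphic sections $\phi_i$ of $M_iH$.
\end{itemize}
We fix a trivialization of a power of $\tau_i$, and only use its local roots as generators of $\tau_i$. Note that $\phi_1\phi_2$ is a meromorphic $1$-form.

A local generator $t$ of $L$ is a fibre coordinate on the total space $V$ of $L^{-1}$. Set $T=t^k$ and $\Theta=T\partial_T=\frac1kt\partial_t$. Exponents $j$ range over $\frac1k\bZ$, with $T^j=t^{kj}$ and $H^j=L^{kj}$, and $o(T^j)$ means $O(tT^j)$. Away from $P$, choose a local coordinate $z$ such that $T^a$ corresponds to $dz$. We call $(t,z)$ \emph{adapted}, and denote $\partial_z$ by a prime. The twisted form
$$\sigma=T^{-a}\,\frac{dT}{T}\wedge dz$$
does not depend on the adapted coordinates.

Let $W\subset C\setminus P$ be an open set on which $f=(f_1,f_2)$ is nowhere $(0,0)$ and $\phi$ is holomorphic. A \emph{frame} over $W$ is a pair $v=(v_1,v_2)$ of vector fields near the zero section of $V_{|W}$, where $v_i$ has values in $\tau_i$, of the form
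$$v=T^d(A\Theta+B\partial_z),\qquad A=f+T\phi+T^2b+o(T^2),\qquad B=T^2\beta+o(T^2),\qquad f\wedge\beta=1.$$
We set $\det v=\sigma(v_1,v_2)=T^{-2}A\wedge B$.
\end{say}

\begin{say}[Changes of gluing]\label{say:gauge}
For functions $A,B,q,r$ of $z$ we have
\begin{multline}\label{eq:bracket}
\big[T^j(r\Theta+q\partial_z),\,T^m(A\Theta+B\partial_z)\big]\\
=T^{m+j}\Big(\big(qA'+(m-j)rA-r'B\big)\Theta+\big(qB'+mrB-jqA-q'B\big)\partial_z\Big).
\end{multline}
For $j\ne a$, the fields of weight $j$ that preserve $\sigma$ are the
$$\kappa_j(q)=T^j\Big(\frac{q'}{a-j}\Theta+q\partial_z\Big).$$
To \emph{apply} a field $\kappa$ of positive weight to $v$ means to pull back $v$ by its time-one flow. The result is $v+[\kappa,v]+\frac12[\kappa,[\kappa,v]]+\cdots$.

Let $j\ge2$. Frames $v$ and $\tilde v$ are \emph{$j$-close} if $\tilde A-A$, $\tilde B-B$ and $\det\tilde v-\det v$ are all $O(T^j)$. Comparing $\tilde A\wedge\tilde B$ with $A\wedge B$, we can then write
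$$\tilde A-A=T^je+o(T^j),\qquad\tilde B-B=T^j\gamma f+o(T^j).$$
If $j\neq a$, applying $\kappa_j(\gamma/j)$ to $\tilde v$ makes $\gamma$ vanish. By \eqref{eq:bracket} it replaces $e$ with
\begin{equation}\label{eq:difference}
[\tilde v-v]_j:=e+\frac{\gamma f'}{j}+\frac{(d-j)\gamma'f}{j(a-j)}.
\end{equation}
This is a section of $(M_1\oplus M_2)H^j$, and it is additive in $(e,\gamma)$.
\end{say}

\begin{say}[The residue formula]
Let $v$ be a frame over a small annulus around $p\in C$. Using adapted coordinates in which $t$ generates $L$ at $p$, set
$$J_p^-(v)=\Res\,\big(b\wedge f+\tfrac12f'\wedge\beta\big)dz,\qquad
J_p^+(v)=\Res\,\big(d\cdot(b_1f_2+b_2f_1)+\beta_1f_2'+\beta_2f_1'\big)dz.$$
Like the Camacho-Sad formula used in \cite{druel}, part (2) below comes from computing a degree as the sum of the residues of a connection.
\end{say}

\begin{prop}\label{prop:residue}
\textup{(1)} If $v,\tilde v$ are $2$-close and $e=[\tilde v-v]_2$, then
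$$J_p^-(\tilde v)-J_p^-(v)=\Res(e_1f_2-e_2f_1),\qquad J_p^+(\tilde v)-J_p^+(v)=d\cdot\Res(e_1f_2+e_2f_1).$$

\textup{(2)} Let $v$ be a frame over the complement $C^\circ$ of small discs around the points of a non-empty finite set $\Sigma\supset P$. Then
$$\sum_{p\in\Sigma}J_p^+(v)=0,\qquad\sum_{p\in\Sigma}J_p^-(v)=\frac{(d+2)h}{2}.$$
\end{prop}

\begin{proof}
Applying $\kappa_2(q)$ adds $qf'+\frac{d-2}{2d}q'f$ to $b$ and $-2qf$ to $\beta$. The integrand of $J^-$ is unchanged, and that of $J^+$ changes by the exact form $(d-2)(qf_1f_2)'dz$. This gives (1).

Let $\theta_{12}=(d\cdot b_1f_2+\beta_1f_2')dz$. It is the product of $T^{-a}dz$ with the derivative of $T^df_2$ along the part of weight $d+2$ of $v_1$. Hence it is a holomorphic $1$-form on $C^\circ$, and so is the analogous form $\theta_{21}$. The integrand of $J^+$ is $\theta_{12}+\theta_{21}$, and that of $J^-$ is
$$\frac1d(\theta_{12}-\theta_{21})+\Big(\frac1d+\frac12\Big)\varpi,\qquad\varpi=(f'\wedge\beta)dz.$$
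Replacing $T$ with $uT$ multiplies $dz$, $f$ and $\beta$ by $u^a$, $u^{-d}$ and $u^d$. Since $f\wedge\beta=1$, it replaces $\varpi$ with $\varpi-d\cdot du/u$. Comparing with a generator of $L$ over the open curve $C^\circ$, we get $\sum_p\Res_p\varpi=d\cdot h$. This proves (2).
\end{proof}

\begin{say}[The model at a common zero]\label{say:zero}
Let $p\notin P$, and take adapted coordinates with $z(p)=0$. We say that $p$ is \emph{of the first kind} if
$$f_1=u_1z+\cdots,\qquad f_2=u_2z^2+\cdots,\qquad\phi_1=\rho/z+\cdots,\qquad u_1u_2\rho\ne0,$$
if $\phi_2$ is holomorphic at $p$, and if
\begin{equation}\label{eq:nu}
\frac{u_2\rho^2}{u_1\mu^2}=\nu_p,\qquad\text{where}\quad\nu_p:=\frac{\mu+\Res_p\phi_1\phi_2}{\mu(\mu+1)}.
\end{equation}
Points \emph{of the second kind}, together with their numbers $\nu_p$ and their models, are defined by first applying $(A_1,A_2)\mapsto(A_2,-A_1)$ to all pairs. This substitution preserves $\det$ and $J^-$, and changes the sign of $J^+$.

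Let $p$ be of the first kind. Set
$$c=\frac{\rho}{\mu u_1},\qquad q=\frac cz,\qquad R=qf'+\frac{d-1}{n}q'f,\qquad\alpha=\phi-R.$$
Then $\nu_p=u_1u_2c^2$, $R_1=\rho/z+\cdots$ and $R_2=(\mu+1)u_2c+\cdots$. So $\alpha$ is holomorphic, and \eqref{eq:nu} says that $\alpha_2(0)=-1/(u_1c)$. In other words, $q\,\alpha\wedge f$ has value $1$ at $p$.

A \emph{model} at $p$ is a pair $T^d(A\Theta+B\partial_z)$, with $A$ and $B$ holomorphic near $t=z=0$, such that
$$A=f+T\alpha+O(T^2),\qquad B=Tqf+O(T^2),\qquad A\wedge B=T^2+o(T^2).$$
There is a model with $A\wedge B=T^2$. To see this, take $A=f+T\alpha$. Its entries generate the ideal $(z,T)$, so we can solve $A\wedge B^*=1-q\,\alpha\wedge f$ and take $B=Tqf+T^2B^*$.

Over an annulus around $p$, we apply $\kappa_1(q)$ to a model. By \eqref{eq:bracket} the result is a frame, which we call the frame \emph{induced} by the model.
\end{say}

\begin{lemma}\label{lemma:zero}
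Let $v$ be induced by a model at a point $p$ of the first kind, and write $\nu=\nu_p$.
\begin{enumerate}
\item We have $J_p^-(v)=(1-\nu)/2n$, and $J_p^+(v)$ is an affine function of $\nu$ whose coefficients depend only on $d$.
\item For $j\ge2$ and $e\in z\sO^{\oplus2}$, the model can be changed, keeping its determinant, so that the new frame is $j$-close to $v$ with difference $e$ and $\gamma=0$.
\item Suppose that $2\le j<a$ and $0<\operatorname{Re}\nu<1$. Set
$$\epsilon_j=\frac{(d+2)\rho^2}{\mu^2\big(j(a-j)+\nu(a-j+d+2)\big)}.$$
If $e_2$ and $e_1-\epsilon_je_2(0)/z$ are holomorphic, then the model can be changed, keeping its determinant, so that the new frame $\tilde v$ is $j$-close to $v$ and $[\tilde v-v]_j=e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to holomorphic terms, which contribute no residue, the part of weight $d+2$ of $v$ is
$$\big[\kappa_1(q),\,T^{d+1}\big((\alpha+\tfrac12R)\Theta+\tfrac12qf\partial_z\big)\big].$$
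By \eqref{eq:bracket}, the leading terms are
\begin{align*}
b_1&=-\frac{u_1c^2}{z^3}\Big(\frac\mu2+\frac{d\mu}{2n}+\frac1n\Big)+\cdots,&
\beta_1&=-\frac{u_1c^2}{nz^2}+\cdots,\\
b_2&=\frac1{u_1z^2}\Big(\frac dn-\frac{d(\mu+1)\nu}{2n}-\frac\nu n\Big)+\cdots,&
\beta_2&=\frac1{u_1z}\Big(1-\frac\nu n\Big)+\cdots.
\end{align*}
Every term of the two integrands thus has at most a simple pole, with residue affine in $\nu$. In particular
$$J_p^-(v)=\frac12-\frac dn+\nu\Big(-\frac\mu2+\frac{d+1}{2n}\Big)=\frac{1-\nu}{2n}.$$

For (2), note that $f/z$ does not vanish at $p$. So $e=Gf$ for some traceless holomorphic matrix $G(z)$, and we multiply the model by $\exp(T^jG)$.

For (3), let $w$ be a constant pair. Replace $A$ with $\tilde A=A+T^jw$, and $B$ with $B\cdot(A\wedge B)/(\tilde A\wedge B)$. This is a model with the same determinant. The difference of the induced frames is given by $w$ and $\gamma=-q^2\,w\wedge f$. For $w=(1,0)$ and $w=(0,1)$, formula \eqref{eq:difference} gives respectively
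$$\Big(1-\frac\nu j+O(z),\ O(z)\Big),\qquad
\Big(\frac{(d+2)u_1^2c^2}{j(a-j)z}+O(1),\ 1+\frac\nu j\Big(1+\frac{d+2}{a-j}\Big)+O(z)\Big).$$
By the assumption on $\nu$, these two pairs and $z\sO^{\oplus2}$ span the module described in (3).
\end{proof}

\begin{say}[The model at a node]\label{say:node}
We call $p\in P$ \emph{standard} if $f_1$ and $f_2$ vanish to order exactly $2k$ at $p$, if $f_2/f_1+1/2$ vanishes to order at least $2k$ for some generators of the $\tau_i$, and if $\phi$ vanishes to order at least $3k$. There are then a coordinate $y$ at $p$ and a generator $t$ of $L$ such that, with $\eta=y^k$,
$$dz=d\eta/\eta,\qquad f=\eta^2\big(u+O(\eta^2)\big),\qquad u=(1,-\tfrac12).$$
Indeed, the multivalued form $f_1^{a/d}dz$ does not depend on $t$. We define $y$ by integrating $\eta^{2a/d}d\eta/\eta=f_1^{a/d}dz$, and then rescale $t$ to make $f_1=\eta^2$.

Let $p^*$ be a standard point on a second curve $C^*$, with coordinate $x$ and $\xi=x^k$. Change the sign of the generator of $\tau_2$ at $p^*$. There we then have $dz=-d\xi/\xi$, and $u$ becomes $u^*=(1,\frac12)$, so that $u\wedge u^*=1$. We attach the $(x,y)$-plane to both total spaces, over annuli around $p$ and $p^*$, by setting $t=xy$. The curve $C$ becomes $\{x=0\}$, the curve $C^*$ becomes $\{y=0\}$, and the two forms $\sigma$ agree. A \emph{model} at the node is a pair
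$$T^d\big(\eta^2U\,\xi\partial_\xi+\xi^2U^*\,\eta\partial_\eta\big),$$
with $U,U^*$ holomorphic in $(x,y)$, which induces frames over both annuli. Its determinant is $U\wedge U^*$. Along $C$ we have $\xi\partial_\xi=\Theta$ and $\eta\partial_\eta=\Theta+\partial_z$.

There is a model of determinant $1$. Start with $U=\eta^{-2}(f+T\phi)=u+O(\eta^2)$, and define $U^*=u^*+O(\xi^2)$ in the same way from $C^*$. We can write $U\wedge U^*=(1+\xi^2F)(1+\eta^2F^*)$ with $F,F^*$ holomorphic. Divide $U$ by the first factor and $U^*$ by the second.
\end{say}

\begin{lemma}\label{lemma:node}
Let $v$ be the frame induced along $C$ by a model at a node.
\begin{enumerate}
\item We have $J_p^\pm(v)=0$.
\item For $j\ge2$ and $e\in y^{2k+1}\sO^{\oplus2}$, the model can be changed so that the new frame is $j$-close to $v$ with difference $e$ and $\gamma=0$.
\item For $2\le j<a$ and $e\in y\sO^{\oplus2}$, it can be changed so that the new frame $\tilde v$ is $j$-close to $v$ and $[\tilde v-v]_j=e$.
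\end{enumerate}
These changes keep the determinant, and along $C^*$ the old and new frames are $(j+\frac1k)$-close. The same holds with $C$ and $C^*$ exchanged.
\end{lemma}

\begin{proof}
The leading terms of $f$, $f'$, $b$ and $\beta$ are $\eta^2u$, $2\eta^2u$, $\eta^{-2}u^*$ and $\eta^{-2}u^*$. So (1) follows from $u^*\wedge u+u\wedge u^*=0$ and $u_1u_2^*+u_2u_1^*=0$.

For (2), multiply the model by $\exp(T^jG)$, where $G(y)$ is traceless, $G(0)=0$ and $Gf=e$.

For (3), let $0<m\le2$ with $km\in\bZ$. Adding $\xi^j\eta^{j-2+m}U^*$ to $U$ gives $[\tilde v-v]_j=\eta^mu^*+\cdots$. Adding $\xi^{j-2}\eta^{j+m}U$ to $U^*$ gives $\gamma=\eta^{m-2}$ and $e=\gamma f$, hence
$$[\tilde v-v]_j=\Big(1+\frac2j-\frac{(2-m)(d-j)}{j(a-j)}\Big)\eta^mu+\cdots.$$
The coefficient is positive, because $(d-j)/(a-j)<1$. Constant multiples of these changes, taken for increasing $m$, reduce (3) to (2). The remaining assertions are visible in the formulas, and the construction is symmetric in $C$ and $C^*$ up to the sign of $v_2$.
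\end{proof}

\section{The choice of the curves}\label{sec:curves}

Fix a vertex of a graph of type $(k,d)$ with $d\ge200k^2$, with invariants $g,\delta,\ell$. Set $h=k\ell$. The number $\delta$ is even, and we set $N=3k\delta-\delta/2$.

We look for data as in \ref{say:frames} with two disjoint sets $Z_1,Z_2\subset C\setminus P$, each of $N+1$ points, of the first and second kind respectively. One point $z_i\in Z_i$ is distinguished, and the others are called \emph{auxiliary}. For $2\le j<a$, let $\sV_j$ be the vector bundle that equals
$$(M_1\oplus M_2)H^j(-P-z_1-z_2)$$
away from the auxiliary points, and whose stalk at each auxiliary point is the module described in Lemma \ref{lemma:zero}(3). Set $\Sigma=P+Z_1+Z_2$.

\begin{prop}\label{prop:curve}
There are such data, with $C$ of genus $g$, $\deg P=\delta$ and $\deg L=\ell$, having the following properties.
\begin{enumerate}
\item The points of $P$ are standard. Outside $\Sigma$, the $f_i$ have no common zero and the $\phi_i$ have no pole. The bundle $\tau_1\tau_2$ is not trivial.
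\item We have $\sum_{p\in Z_i}(1-\nu_p)=n(d+2)h/2$ for $i=1,2$, and $0<\operatorname{Re}\nu_p<1$ at the auxiliary points.
\item We have $h^1(\sV_2)\le2$, and $h^1(\sV_j)=0$ for $2<j<a$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the parameter space.} Let $\sS$ be as in Section \ref{sec:prelim}. The labelled points are those of $P$, $Z_1$, $Z_2$ and of two further divisors $G_1,G_2$, whose degrees are chosen so that
\begin{align*}
D_1&=G_1+2kP+Z_1+2Z_2+(2k+1)\Sigma,\\
D_2&=G_2+2kP+2Z_1+Z_2+2k\Sigma
\end{align*}
have degree $dh$. We have $\deg\Sigma=6k\delta+2\le12kh$, so $\deg G_i\ge(d-60k^2)h>0$. Also $dh+2\le g\le(d+2)h$. Hence $\deg G_1+\deg G_2\ge g$.

Let $M_i=\sO_C(D_i)$, with canonical section $f_i$. Choose, holomorphically over $\sS$, a $2k$-th root $L$ of $\omega_C(P-D_1-D_2)$, and set $\tau_i=M_iH^{-d}$. Then $\deg L=\ell$ and $H^a\tau_1\tau_2\simeq\omega_C(P)$. Both $\tau_i$ are torsion if and only if both classes $\vartheta_i=aD_i-d(K_C+P)$ are. Lemma \ref{lemma:torsion} applies to these classes.

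\emph{Step 2: general position.} Let $s_*$ be a general point of the submanifold $\{z_1=z_2\}$ of $\sS$. At $s_*$ the following hold for $i=1,2$.
\begin{itemize}
\item[(i)] $h^0(M_i(z_1+z_2))=1$.
\item[(ii)] $h^0(M_iH^{2-j}(z_1+z_2))=0$ for $2<j<a$.
\item[(iii)] $h^0(M_iH(Z_i-p-3kP))=0$ for every $p\in Z_i$.
\item[(iv)] $\tau_1\tau_2$ is not trivial.
\end{itemize}
In (i) we have an effective divisor of degree at most $g$ supported at general points. The bundles in (ii)--(iv) have degree at most $g-1$, with equality in (iii). Each point of $G_1+G_2$ occurs in each of them with a non-zero rational coefficient. There are at least $g$ such points, so each bundle is general in its component of $\operatorname{Pic}(C)$, and has no section.

These conditions are open. By Serre duality, (i) and (ii) give (3) when all $\epsilon_j$ are zero. By semicontinuity, (3) holds for all data sufficiently close to those at $s_*$, provided that the $\epsilon_j$ are sufficiently small.

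\emph{Step 3: the sections $\phi_i$.} By (iii), near $s_*$ the bundle $M_iH(Z_i-3kP)$ has a section $\hat\phi_i$, unique up to a scalar. As a section of $M_iH$ it has a true simple pole at every point of $Z_i$. We choose it to vary holomorphically. For $s$ near $s_*$ with $z_1\ne z_2$, set $\phi_i=\lambda\hat\phi_i$, and define $\nu_p$ by the second formula in \eqref{eq:nu}, with $-\phi_1\phi_2$ in place of $\phi_1\phi_2$ on $Z_2$. The residue theorem gives $\sum_{Z_1}\nu_p=\sum_{Z_2}\nu_p$. We want this sum to be
$$\nu_0=N+1-n(d+2)h/2,$$
which is negative since $N+1\le6kh$. The condition reads
$$\lambda^2\sum_{p\in Z_1}\Res_p\hat\phi_1\hat\phi_2=\mu\big((\mu+1)\nu_0-N-1\big)\ne0.$$
As $s\to s_*$, the residue at $z_1$ tends to infinity, because the pole of $\hat\phi_2$ at $z_2$ approaches $z_1$. The residues at the auxiliary points stay bounded. So the condition has a solution $\lambda\ne0$, and $\lambda\to0$. At the auxiliary points, $\nu_p\to1/(\mu+1)$ and $\rho\to0$, hence $\epsilon_j\to0$. At $z_1$ and $z_2$, $\nu_p\to\nu_0-N/(\mu+1)<0$.

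By Lemma \ref{lemma:torsion}, we can therefore fix a transverse torsion point $s_0$ near $s_*$ at which all labelled points are distinct, (i)--(iv), (2) and (3) hold, and every $\nu_p$ is non-zero.

\emph{Step 4: the jets of $f_2/f_1$.} Choose a coordinate $w$ at each $p\in\Sigma$, holomorphically in $s$. Let $\varepsilon\in\bC$, and let the $Q_p$ be polynomials of degree less than $2k$. In $D_1$, replace the term $(2k+1)p$ of $(2k+1)\Sigma$ with the zeros of $w^{2k+1}+\varepsilon$. In $D_2$, replace the term $2kp$ of $2k\Sigma$ with the zeros of $w^{2k}+\varepsilon Q_p(w)$.

By transversality, we can move $s$ holomorphically with the small parameters $(\varepsilon,\varepsilon Q_p)$, starting from $s_0$, so that $\vartheta_1$ and $\vartheta_2$ remain torsion. The bundle $L$, the generators of the $\tau_i$, the number $\lambda$ and the sections $\phi_i$ then also vary holomorphically with these parameters, and (2) and (3) persist. For $\varepsilon\ne0$ we have, near $p$,
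$$w^{-m_p}\frac{f_2}{f_1}=S_p\cdot\frac{w^{2k}+\varepsilon Q_p}{w^{2k+1}+\varepsilon}\equiv S_pQ_p\pmod{w^{2k}}.$$
Here $m_p$ is $0$, $1$, $-1$ on $P$, $Z_1$, $Z_2$, and $S_p$ is a unit, holomorphic in $w$ and in the parameters.

It suffices to solve $S_pQ_p\equiv c_p\pmod{w^{2k}}$, where $c_p=-1/2$ on $P$, and where $c_p$ is the number dictated by \eqref{eq:nu} on $Z_1\cup Z_2$. The numbers $c_p$ are non-zero and holomorphic in the parameters. At $\varepsilon=0$, neither $S_p$ nor $c_p$ depends on the polynomials, so the system is linear and invertible. The implicit function theorem gives a bounded solution for small $\varepsilon\ne0$, with $Q_p(0)$ bounded away from zero.

The $f_i$ now have exactly the required orders along $\Sigma$. The new zeros of $f_1$ have size $|\varepsilon|^{1/(2k+1)}$, while those of $f_2$ are $O(|\varepsilon|^{1/2k})$. So there is no common zero outside $\Sigma$, and (1) holds.
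\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We deduce Theorem \ref{thm:main} from the following statement, in which no cover is taken.

\begin{thm}\label{thm:main2}
Every graph of type $(k,d)$ with $d\ge200k^2$ is the resolution graph of a normal surface singularity whose smooth locus has a tangent bundle isomorphic to a sum of two line bundles with finite monodromy.
\end{thm}

\begin{proof}
Choose data as in Proposition \ref{prop:curve} at every vertex, and pair the points of the divisors $P$ according to the edges. We use three kinds of charts:
\begin{itemize}
\item the spaces $V_{|C^\circ}$, where $C^\circ$ is the complement of small discs around $\Sigma$;
\item the charts of \ref{say:zero}, attached over annuli by the flows of the $\kappa_1(q)$;
\item the charts of \ref{say:node}, one for each edge.
\end{itemize}
They glue to a germ of smooth surface $Y$ along a simple normal crossing curve $E$. Since $t$ is an equation of $E$ in every chart, $\sO_Y(-E)_{|C}\simeq L$, and $E$ has the given graph. The $\tau_i$ glue to line bundles on $Y$ with finite monodromy.

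On the last two kinds of charts we take models of determinant $1$. On the open curve $C^\circ$, trivialize $L$, solve $f\wedge\beta=1$, and take the frame $v$ given by $A=f+T\phi$ and $B=T^2\beta/(A\wedge\beta)$. It has determinant $1$. Over the annulus around each $p\in\Sigma$, it is $2$-close to the frame $v_p$ induced by the model.

We claim that if $v$ and $v_p$ are $j$-close over all annuli, then we can make them $(j+\frac1k)$-close, by changing the frames and models and by composing the gluing maps with flows of weight $j$. As long as $j<a$, all determinants will remain equal to $1$. By the last assertion of Lemma \ref{lemma:node}, we may treat one curve $C$ at a time. On $C^\circ$, any section $e$ of $(M_1\oplus M_2)H^j$ can be written as $Gf$ with $G$ traceless. Multiplying $v$ by $\exp(T^jG)$ realizes the difference $e$, with $\gamma=0$, and keeps the determinant.

\emph{The case $2\le j<a$.} The sections $e_p=[v_p-v]_j$ form a \v{C}ech cocycle with values in $\sV_j$. If $j>2$, it is a coboundary by Proposition \ref{prop:curve}(3).

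Let $j=2$. The maps $e\mapsto e_1f_2$ and $e\mapsto e_2f_1$ send $\sV_2$ to $\omega_C$, since the $f_i$ vanish along $Z_1+Z_2$. They are independent, so by Proposition \ref{prop:curve}(3) and Serre duality they form a basis of $H^1(\sV_2)^*$. By Proposition \ref{prop:residue}(1), the cocycle is thus a coboundary if and only if $\sum_pJ_p^\pm(v_p)=\sum_pJ_p^\pm(v)$ for both signs. The points of $P$ contribute nothing to the left side, by Lemma \ref{lemma:node}(1). The sets $Z_1$ and $Z_2$ have the same cardinality and the same sum of the $\nu_p$. Lemma \ref{lemma:zero}(1) and Proposition \ref{prop:curve}(2) therefore give
$$\sum_pJ_p^+(v_p)=0,\qquad\sum_pJ_p^-(v_p)=\sum_{p\in Z_1\cup Z_2}\frac{1-\nu_p}{2n}=\frac{(d+2)h}{2}.$$
These are the values in Proposition \ref{prop:residue}(2).

So for every $j$ in this range, the $e_p$ are the differences of a section of $\sV_j$ over $C^\circ$ and sections over the discs. By Lemmas \ref{lemma:zero} and \ref{lemma:node}, all these sections are realized by changes that keep the determinants. We may thus assume that every $e_p$ is zero. Applying $\kappa_j(\gamma/j)$ to $v_p$ amounts to changing the gluing map, and it makes $v_p$ and $v$ $(j+\frac1k)$-close.

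\emph{The case $j\ge a$.} First apply $T^j(\gamma/j)\partial_z$ to $v_p$, which makes $\gamma=0$. The coefficients of $T^j$ in $\det v_p-\det v$ form a cocycle with values in $H^j(-P)$. This bundle has no $H^1$. For $j>a$ its degree exceeds $2g-2$, and for $j=a$ it is $\omega_C(\tau_1\tau_2)^{-1}$ with $\tau_1\tau_2$ non-trivial. We remove the cocycle by multiplying the first vector field in each chart by $1+T^jr$, for suitable local sections $r$ of $H^j(-P)$. This keeps $\gamma=0$, and at a node its effect along the other branch is $o(T^j)$.

What remains is a cocycle $(e_p)$ with values in
$$(M_1\oplus M_2)H^j\big(-Z_1-Z_2-(2k+1)P\big).$$
Both summands have degree greater than $2g-2$, because $\deg M_i>\deg(Z_1+Z_2+2kP)$. We remove this cocycle using part (2) of Lemmas \ref{lemma:zero} and \ref{lemma:node}. The claim is proved.

Set $\sF_i=T_Y(-\log E)\otimes\tau_i\otimes\sO_Y(-kdE)$. Our changes of gluing have positive weight, so they affect neither ${\sF_i}_{|E}$ nor the ample line bundle $\sO_Y(-E)_{|E}$. We can therefore fix in advance an integer $j_0>2$ such that $H^1(E,\sF_i(-mE)_{|E})=0$ for all $m\ge kj_0$. After finitely many steps all frames are $j_0$-close, and they define sections of $\sF_i/\sF_i(-kj_0E)$.

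By \cite{grauert}, the curve $E$ contracts to a normal point. The theorem on formal functions gives $H^1(Y,\sF_i(-kj_0E))=0$ on the germ $(Y,E)$. So our sections lift to sections $\tilde v_i$ of $\sF_i$. Since $j_0>2$, in every chart $\tilde v_1\wedge\tilde v_2$ is $T^a$ times a generator of $\wedge^2T_Y(-\log E)$. Hence $\tilde v_1$ and $\tilde v_2$ give an isomorphism $\tau_1^{-1}\oplus\tau_2^{-1}\simeq T_Y$ over $Y\setminus E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $X$ is log canonical, and let $X'$ be a normal surface germ whose link is a finite cover of $M$. This cover is also the link of a normal germ that is finite over $X$ and \'etale off $o$. That germ is log canonical by \cite[Proposition 5.20]{km}. The oriented link determines the graph of the minimal good resolution \cite{neumann}, and the graph determines whether a surface singularity is log canonical \cite[Section 4.1]{km}. So $X'$ is log canonical. If its tangent sheaf is free, then it is smooth by \cite[Theorem 1.1]{druel}.

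Suppose now that $X$ is not log canonical. By Proposition \ref{prop:cover} and Theorem \ref{thm:main2}, some finite cover of $M$ is the link of a singularity $X_1$ whose smooth locus has tangent bundle $\tau_1^{-1}\oplus\tau_2^{-1}$. Let $X'\to X_1$ be a connected normal finite cover, \'etale off the singular point, that trivializes both $\tau_i$. Its link is a finite cover of $M$. The sheaf $T_{X'}$ is reflexive and is trivial off one point, so it is free. On the resolution of $X_1$ we have $K_Y+E\equiv-kaE$, so $X_1$ is not log canonical. In particular it is not a quotient singularity, and therefore $X'$ is singular.
\end{proof}

\end{document}
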